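\documentclass{amsart}
\usepackage{amsmath,amssymb}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem*{maintheorem*}{Main Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem*{mainquestion*}{Main Question}

\newcommand{\N}{\mathbb N}
\newcommand{\ZFC}{\mathrm{ZFC}}
\newcommand{\PA}{\mathrm{PA}}
\newcommand{\Con}{\operatorname{Con}}
\newcommand{\gcode}[1]{\ulcorner #1\urcorner}
\newcommand{\pre}{\trianglelefteq}

\title[Indestructible nonlinearity in consistency strength]{Indestructible nonlinearity and illfoundedness in the hierarchy of consistency strength}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hamkins has shown that cautious enumerations of ZFC can have incomparable and descending consistency strengths, but those enumerations become equiconsistent as soon as one adds an inaccessible cardinal. I present enumerations of ZFC, defined without self-reference, whose nonlinearity and illfoundedness survive the addition of any consistent sentence whatsoever. They can realize any prescribed computably enumerable preorder. I then obtain the same patterns with single sentences, produced at every true sentence by computable monotone operators. Finally, I prove that this is impossible for operators given by extensional formulas, which obey a least-element principle at arbitrarily strong true sentences.
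\end{abstract}

\maketitle

The large cardinal axioms, and the many statements that have been measured against them, appear to form a well-ordered scale of consistency strength, and Steel \cite{Ste14} has conjectured that all natural extensions of $\ZFC$ belong to such a scale. Hamkins \cite{Ham25} argues for the other side with a series of examples of incomparable and descending strengths. Prominent among them are his \emph{cautious enumerations} of $\ZFC$, which list the usual axioms but stop if a specified reason for doubt comes to light.

A believer in the scale has a ready reply. The doubts in question are laid to rest by an inaccessible cardinal, and when that axiom is added, the cautious theories become equiconsistent. One can start over with new doubts about the inaccessible cardinal, but a Mahlo cardinal disposes of those. Perhaps nonlinearity is always transient in this way? A similar thought guides the program of Montalb\'an and Walsh \cite{MW19,Wal20}, modeled on Martin's conjecture, according to which a natural construction should apply uniformly to all theories and should be judged by its behavior at sufficiently strong true sentences.

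\begin{mainquestion*}
Can one uniform construction produce nonlinearity and illfoundedness at every level of the consistency strength hierarchy at once?
\end{mainquestion*}

I shall answer affirmatively, and also show which kinds of uniformity are too much to ask.

Theories come with $\Sigma^0_1$ definitions of their axiom sets, and as in \cite{Ham25}, I write $S\leq T$ when $\ZFC$ proves $\Con(T)\to\Con(S)$. A list of theories is \emph{strongly independent} if every assignment of truth values to finitely many of their consistency statements is consistent with $\ZFC$. I assume that $\ZFC$ has an $\omega$-standard model. Fix any one, and call a sentence \emph{true} if it holds there. The enumerations and operators constructed below do not depend on this choice.

Write $\varphi\vdash\psi$ when $\ZFC$ proves $\varphi\to\psi$. An \emph{operator} is a function $f$ from sentences to sentences. It is \emph{monotone} if $\varphi\vdash\psi$ implies $f(\varphi)\vdash f(\psi)$, and \emph{truth-preserving} if $f(\varphi)$ is true whenever $\varphi$ is. A formula $\rho(i,x)$ is \emph{extensional} if $\rho(i,\gcode\varphi)$ and $\rho(i,\gcode\psi)$ have the same truth value, for each $i\in\N$, whenever $\varphi$ and $\psi$ are provably equivalent.

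\begin{maintheorem*}
Let $\pre$ be any computably enumerable preorder on $\N$.
\begin{enumerate}
\item There is an effective list of enumerations $T_i$ of $\ZFC$, defined without self-reference, such that for every sentence $\varphi$ consistent with $\ZFC$,
$$T_i+\varphi\leq T_j+\varphi\quad\Longleftrightarrow\quad i\pre j.$$
\item There is an effective list of computable monotone truth-preserving operators $f_i$, with $f_i(\varphi)\vdash\varphi$, such that for every true sentence $\varphi$,
$$\ZFC+f_i(\varphi)\leq\ZFC+f_j(\varphi)\quad\Longleftrightarrow\quad i\pre j.$$
\end{enumerate}
In both statements one may instead make the theories strongly independent, for every such $\varphi$. In contrast:
\begin{enumerate}
\item[(3)] If $\rho(i,x)$ is extensional and $\chi$ is true, then there is a true $\varphi\vdash\chi$ for which one of the theories $\ZFC+\varphi+\rho(i,\gcode\varphi)$ is least in consistency strength among them all.
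\end{enumerate}
\end{maintheorem*}

No further order patterns are possible in (1) or (2), since $\leq$ is a computably enumerable preorder on any effective list of theories. Nor can the range of $\varphi$ in (1) be enlarged, since a refutable $\varphi$ makes all the theories provably inconsistent. Statement (3) shows that extensional formulas can achieve neither a single incomparability nor a descending sequence in the manner of (2).

Let me place this among earlier work. The dependence of $\Con(T)$ on the enumeration of $T$ was discovered by Feferman \cite{Fef60}. My enumerations are a variation on the \emph{slow consistency} of S.~Friedman, Rathjen and Weiermann \cite{FRW13}, from which Rathjen \cite{Rat17} obtained long descending sequences. Examples of independence and incomparability that avoid self-reference by considering the sizes of inconsistency proofs appear in Hauser and Woodin \cite{HW14} and in Pakhomov \cite{Pak17}. Hamkins and Stonestrom \cite{HS26} study the patterns of strength among the membership assertions for a computably enumerable set. The point of (1) and (2) is thus not that the patterns occur somewhere, but that one construction exhibits them at all $\varphi$ simultaneously.

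Concerning uniform constructions, Shavrukov and Visser \cite{SV14} and Kurahashi and Visser \cite{KV25} produce independent sentences under restricted forms of extensionality, but not monotonically. The principal theorems on monotone operators compare them with the iterates of the consistency operator \cite{MW19,Wal20,Wal22}. Pakhomov and Lazar \cite{PL26} prove a well-ordering theorem for a specific class of theories generated by reflection principles, whereas statement (3) concerns arbitrary extensional formulas.

\section{Fragile instances of nonlinearity}\label{Section.Fragile}

Let me begin with some conventions. I write $\Box\theta$ for the assertion that $\ZFC$ proves $\theta$, and $\Diamond\theta$ for $\Con(\ZFC+\theta)$. Proofs have larger codes than the formulas occurring in them. Fix a finite fragment $Z_0$ of $\ZFC$ proving the axioms of $I\Sigma_1$ for the natural numbers. The fixed-point lemma holds over $Z_0$, and $\PA$ proves that $Z_0$ is $\Sigma^0_1$-complete. In particular:
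\begin{equation}\label{Eq.Pi1}
\text{if $T$ proves $Z_0$ and the $\Pi^0_1$ sentence $\pi$, then $\PA$ proves $\Con(T)\to\pi$.}
\end{equation}
I shall also often use the fact, provable in $\PA$, that a finite disjunction is consistent with a theory just in case one of the disjuncts is.

\begin{observation}
Suppose that $T$ copies the usual enumeration of $\ZFC$ until a witness is found for a certain false $\Sigma^0_1$ sentence $\sigma$. If $\varphi\vdash\neg\sigma$, then $T+\varphi$ is equiconsistent with $\ZFC+\varphi$.
\end{observation}

\begin{proof}
Provably $T\subseteq\ZFC$. Conversely, $\Con(T+\varphi)$ implies $\neg\sigma$ by \eqref{Eq.Pi1}, and $\neg\sigma$ implies that $T$ is all of $\ZFC$.
\end{proof}

The cautious enumerations of \cite{Ham25} have this form. For those of $\ZFC$ itself, the event $\sigma$ entails the inconsistency of a finite consistency iterate of $\ZFC$, and so an inaccessible cardinal refutes it.

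One might hope to do better with theories that differ in their axioms, and not just in how the axioms are listed. The next theorem shows that this is hopeless. Its proof adapts a device of Montalb\'an and Walsh \cite[section~2]{MW19}.

\begin{theorem}\label{Theorem.Same-theory}
Let $S$ and $T$ be computably enumerable extensions of $\ZFC$, and let $\chi$ be true. Either $T+\chi$ proves every axiom of $S$, or there is a true $\varphi\vdash\chi$ such that $S+\varphi$ proves $\Con(T+\varphi)$. Consequently, if $S+\varphi$ and $T+\varphi$ are incomparable for every true $\varphi$, then $S$ and $T$ have the same theorems.
\end{theorem}

\begin{proof}
Suppose that $T+\chi$ does not prove the axiom $\alpha$ of $S$. Then
$$\varphi\ =\ \chi\wedge\bigl(\alpha\to\Con(T+\chi+\neg\alpha)\bigr)$$
is true, and $S+\varphi$ proves $\Con(T+\chi+\neg\alpha)$. Since $\chi\wedge\neg\alpha$ logically implies $\varphi$, it follows that $S+\varphi$ proves $\Con(T+\varphi)$. In this case $T+\varphi\leq S+\varphi$ by \eqref{Eq.Pi1}. For the final claim, take $\chi$ to be a tautology and argue in both directions.
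\end{proof}

So if any fixed pair of theories is to be indestructibly incomparable, they must be two enumerations of one theory. The intensional character of Hamkins's examples is forced upon us.

\section{Indestructible nonlinearity and illfoundedness via audited enumerations}\label{Section.Audited}

Imagine that we release the axioms of $\ZFC$ in installments, and that between installments we conduct an audit. The theory has made promises, in the form of proofs that various programs always halt. We run those programs, and proceed only when they have in fact halted. Unlike a cautious enumeration, which waits for one particular piece of bad news, this procedure requires infinitely many pieces of good news.

First let me specify the installments. The reflection theorem, in its usual formalized version, provides a primitive recursive procedure, verifiable in $\PA$, which from a finite $Z\subseteq\ZFC$ and a sentence $\varphi$ produces a $\ZFC$-proof of $\varphi\to\Con(Z+\varphi)$. Obtain $Z_{n+1}$ from $Z_n$ by adding the $\ZFC$ axioms with code at most $n$, together with the axioms used in these proofs for $Z=Z_n$ and $\gcode\varphi\leq n$. This is a primitive recursive increasing sequence of finite theories with union $\ZFC$, and $\PA$ proves:
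\begin{equation}\label{Eq.Ladder}
\text{if $\gcode\varphi<n$, then $Z_n+\varphi$ proves $\Con(Z_{n-1}+\varphi)$.}
\end{equation}

Next come the audits. Let $F(0)=0$. Given $F(n)$, consider the programs having a $\ZFC$-proof of totality with code at most $n$. Run each of them on input $F(n)$, and let $F(n+1)$ be $F(n)+1$ plus the sum of their running times. Since $\ZFC$ is $\Sigma^0_1$-sound, $F$ is total; this is the only soundness needed in this section, apart from references to true sentences. Meanwhile, $\PA$ proves that $F$ is a strictly increasing function on an initial segment of the natural numbers. The relation $F(n)=t$ is primitive recursive, because $t$ bounds all the computations involved.

\begin{definition}
For an infinite primitive recursive set $X\subseteq\N$, the \emph{audited enumeration} $\ZFC^X$ is
$$\ZFC^X=\bigcup\{\,Z_n\mid n\in X\text{ and }F(n)\text{ is defined}\,\}.$$
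\end{definition}

Each $\ZFC^X$ enumerates exactly the axioms of $\ZFC$, and $\PA$ proves $Z_m\subseteq\ZFC^X\subseteq\ZFC$ for each particular $m$. All these enumerations conduct the same audits. They differ only in the rounds at which they release axioms.

The key is to find a model in which the audits break down at exactly the round where inconsistency appears, with that round in a set of our choosing. The following lemma does this by injecting an inconsistency, an idea going back to Solovay \cite{Sol89} and Kraj\'\i\v cek and Pudl\'ak \cite{KP89}, although the proof here needs no estimates on lengths of proofs. Notice that $\varphi$ may well prove that $F$ is total. The model we produce is not required to satisfy $\varphi$.

\begin{lemma}\label{Lemma.Injection}
Suppose that $\ZFC+\varphi$ is consistent and $W$ is an infinite primitive recursive set. Then there is a model of $\ZFC$ with a number $n\in W$ such that, in that model,
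\begin{enumerate}
\item $F(n)$ is defined, but $F(n+1)$ is not; and
\item $Z_{n-1}+\varphi$ is consistent, but $Z_n+\varphi$ is not.
\end{enumerate}
\end{lemma}

\begin{proof}
By the fixed-point lemma, there is a sentence $\gamma$ for which $Z_0$ proves
$$\gamma\ \leftrightarrow\ \exists n\,\bigl(A(n)\wedge\Con(Z_{n-1}+\varphi)\bigr),$$
where $A(n)$ is the $\Sigma^0_1$ formula asserting that $n\in W$, that $n>\gcode\varphi$, that $F(n)$ is defined, and that some $p\leq n$ codes a proof of $\neg\gamma$ from $\ZFC+\varphi$.

I claim first that $\ZFC+\varphi+\gamma$ is consistent. If $\ZFC+\varphi$ proved $\neg\gamma$, then $A(n)$ would be true, and hence provable, for all large $n\in W$. By \eqref{Eq.Ladder}, the theory $\ZFC+\varphi$ would then also prove $\gamma$, contrary to its consistency. So there is a model $M$ of $\ZFC+\varphi+\gamma$. The witness for $\gamma$ in $M$ is nonstandard, since there is no actual proof of $\neg\gamma$.

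Second, $\ZFC$ proves that $A(n)$ implies $\neg\Con(Z_n+\varphi)$. To see this, assume $A(n)$. By $\Sigma^0_1$-completeness $Z_0$ proves $A(n)$, and by \eqref{Eq.Ladder} the theory $Z_n+\varphi$ proves $\Con(Z_{n-1}+\varphi)$. So it proves $\gamma$. But the proof $p\leq n$ of $\neg\gamma$ uses only axioms of $Z_n+\varphi$, and so this theory is inconsistent.

It therefore suffices to find a model of $\ZFC$ with a number $n$ for which $A(n)$ and $\Con(Z_{n-1}+\varphi)$ hold and $F(n+1)$ is undefined. Suppose there is none. Then $\ZFC$ proves
\begin{equation}\label{Eq.Totality}
\forall n\,\bigl(A(n)\to\neg\Con(Z_{n-1}+\varphi)\ \vee\ F(n+1)\text{ is defined}\bigr).
\end{equation}
Consider the following program $e$. On input $t$, it checks whether there is an $n\leq t$ with $F(n)=t$ and $A(n)$, which is a primitive recursive question. If not, it halts. If so, it examines $s=0,1,2,\ldots$ in turn, and halts upon reaching an $s$ that either codes a contradiction from $Z_{n-1}+\varphi$ or satisfies $F(n+1)=s$. By \eqref{Eq.Totality}, there is a $\ZFC$-proof that $e$ is total, with some standard code $q$.

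Now work in $M$, with the nonstandard witness $n$ for $\gamma$. The program $e$ halts on input $F(n)$. Since $Z_{n-1}+\varphi$ is consistent, it can do so only by reaching $s=F(n+1)$, and so its running time is at least $F(n+1)$. But $q\leq n$, and so this very computation is part of the audit defining $F(n+1)$, which therefore exceeds its running time. This is a contradiction.
\end{proof}

\begin{theorem}\label{Theorem.Audited}
Suppose that $\ZFC+\varphi$ is consistent, and that $X$, $Y$ and $X_0,\dots,X_k$ are infinite primitive recursive sets.
\begin{enumerate}
\item Let $P\subseteq\{0,\dots,k\}$. If infinitely many numbers belong to $X_i$ for exactly the $i\in P$, then there is a model of $\ZFC$ in which $\ZFC^{X_i}+\varphi$ is inconsistent for exactly the $i\in P$.
\item If $X\setminus Y$ is infinite, then $\ZFC^X+\varphi\not\leq\ZFC^Y+\varphi$.
\item If $\ZFC+\varphi$ proves that $X\setminus Y$ is bounded by a specific number $m$, then $\ZFC^X+\varphi\leq\ZFC^Y+\varphi$.
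\end{enumerate}
\end{theorem}

\begin{proof}
For (1), apply lemma \ref{Lemma.Injection} to the set $W$ of numbers belonging to $X_i$ for exactly the $i\in P$. In the resulting model, $Z_n\subseteq\ZFC^{X_i}$ when $i\in P$, and $\ZFC^{X_i}\subseteq Z_{n-1}$ when $i\notin P$. Statement (2) is a special case.

For (3), the bound is a $\Pi^0_1$ sentence, and so by \eqref{Eq.Pi1} it follows in $\PA$ from $\Con(\ZFC^Y+\varphi)$. Together with the provable inclusion $Z_m\subseteq\ZFC^Y$, the bound implies $\ZFC^X\subseteq\ZFC^Y$.
\end{proof}

The simplest schedules already give concrete examples. Let $\ZFC^{[k]}$ release axioms at every $k$th round, that is, let $X$ consist of the multiples of $k\geq1$.

\begin{corollary}\label{Corollary.Divisibility}
For every sentence $\varphi$ consistent with $\ZFC$,
$$\ZFC^{[k]}+\varphi\leq\ZFC^{[l]}+\varphi\quad\Longleftrightarrow\quad l\text{ divides }k.$$
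In particular,
$$\cdots<\ZFC^{[8]}+\varphi<\ZFC^{[4]}+\varphi<\ZFC^{[2]}+\varphi<\ZFC+\varphi.$$
The theories $\ZFC^{[p]}+\varphi$, for $p$ prime, are strongly independent.
\end{corollary}

\begin{proof}
If $l$ divides $k$, then provably every multiple of $k$ is a multiple of $l$, and otherwise infinitely many are not. For independence, note that any pattern of divisibility by finitely many primes is realized by infinitely many numbers.
\end{proof}

Thus, releasing axioms at every second round and releasing them at every third round are incomparable policies. They remain so in the presence of a measurable cardinal, a supercompact cardinal, or any consistent axiom yet to be conceived.

\begin{proof}[Proof of statement (1) of the main theorem]
Let $\pre_s$ be the reflexive transitive closure of the pairs enumerated into $\pre$ by stage $s$, and let
$$X_i=\{\,\langle k,s\rangle\mid k\leq s\text{ and }k\pre_s i\,\}.$$
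These sets are infinite and uniformly primitive recursive. If $i\pre_{s_0}j$, then $\PA$ proves that every element of $X_i\setminus X_j$ is one of the finitely many pairs $\langle k,s\rangle$ with $k\leq s<s_0$. If $i\pre j$ fails, then $\langle i,s\rangle\in X_i\setminus X_j$ for all $s\geq i$. So by theorem \ref{Theorem.Audited} the enumerations $T_i=\ZFC^{X_i}$ are as desired. For strong independence, let $X_i$ consist instead of the multiples of the $i$th prime.
\end{proof}

\section{Transferring consistency strength between Lindenbaum algebras}\label{Section.Transfer}

The theories $T_i+\varphi$ depend monotonically on $\varphi$, but they all have the same axioms. I should like to replace them by single sentences, added to $\ZFC$ with its ordinary enumeration. H.~Friedman \cite{Fri98} showed how to find a sentence equiconsistent with a given theory, but that sentence is sensitive to the way the theory is written down, and so monotonicity is lost. To keep it, I shall transfer an entire Lindenbaum algebra at once.

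Pour-El and Kripke \cite{PK67} proved that theories such as ours all have computably isomorphic Lindenbaum algebras. I need to run their back-and-forth argument in a way that also preserves truth and consistency strength.

Let $\mathcal L$ be the language of set theory, and let $\mathcal L^+$ add a computable list of new propositional symbols. For a sentence $a$ of $\mathcal L^+$, let $a^*$ be the result of replacing every new symbol by $\bot$, and call $a$ true when $a^*$ is true.

\begin{theorem}\label{Theorem.Transfer}
Let $S$ and $T$ be computably enumerable theories in $\mathcal L^+$ and $\mathcal L$, respectively, both containing $Z_0$ and having only true axioms. Suppose that $\PA$ proves $\Con(S)\leftrightarrow\Con(T)$. Then there is a computably enumerable relation $a\sim b$ between sentences of $\mathcal L^+$ and of $\mathcal L$, under which every sentence on either side has a partner, such that whenever $a\sim b$ and $a'\sim b'$:
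\begin{enumerate}
\item $\PA$ proves $\Con(S+a)\leftrightarrow\Con(T+b)$;
\item $a$ is true if and only if $b$ is true;
\item $S$ proves $a\to a'$ if and only if $T$ proves $b\to b'$.
\end{enumerate}
\end{theorem}

\begin{proof}
Call a pair $(a,b)$ \emph{matched} if it satisfies (1) and (2). I claim that from a matched pair $(a,b)$ and a sentence $\theta$ of $\mathcal L^+$, we can compute a sentence $\eta$ of $\mathcal L$ for which $(a\wedge\theta,\,b\wedge\eta)$ and $(a\wedge\neg\theta,\,b\wedge\neg\eta)$ are both matched.

Consider a search for proofs of the following two kinds:
\begin{itemize}
\item[($+$)] a proof of $a\to\theta$ in $S$, or a proof of $b\to\neg\eta$ in $T$;
\item[($-$)] a proof of $a\to\neg\theta$ in $S$, or a proof of $b\to\eta$ in $T$.
\end{itemize}
Let $\sigma_+$ and $\sigma_-$ be the $\Sigma^0_1$ sentences asserting that the search succeeds and that its first find is of kind ($+$) or of kind ($-$), respectively, with ties broken so that $Z_0$ proves them incompatible. By the fixed-point lemma, we can compute $\eta$ such that $Z_0$ proves
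$$\eta\ \leftrightarrow\ \sigma_+\vee(\theta^*\wedge\neg\sigma_-).$$

Reason in $\PA$. If the search never succeeds, then all four of the theories $S+a+\theta$, $S+a+\neg\theta$, $T+b+\eta$ and $T+b+\neg\eta$ are consistent.

Suppose next that $\sigma_+$ holds. Then $T$ proves $\sigma_+$ and hence $\eta$. Furthermore, $S$ proves $a\to\theta$. Indeed, either the search found such a proof, or else $T$ proves $b\to\neg\eta$, in which case $T+b$ is inconsistent, and hence so is $S+a$. Thus $S+a+\neg\theta$ and $T+b+\neg\eta$ are both inconsistent, while $S+a+\theta$ and $T+b+\eta$ are equivalent to $S+a$ and $T+b$, of which both or neither are consistent.

If $\sigma_-$ holds, then symmetrically $T$ proves $\neg\eta$ and $S$ proves $a\to\neg\theta$, and we conclude in the same way. This establishes (1) for the two new pairs.

For (2), we may assume that $a$ and $b$ are both true, and must show that $\theta$ and $\eta$ have the same truth value. This is clear if the search never succeeds. If $\sigma_+$ holds, then $\eta$ is true, and we have just seen that $S$ proves $a\to\theta$, and so $\theta$ is true. If $\sigma_-$ holds, then similarly both are false. This proves the claim. The same argument works with the roles of $S$ and $T$ exchanged.

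Now build matched pairs $(a_u,b_u)$ for finite binary strings $u$, beginning with $(\top,\top)$. At even stages, take the next sentence $\theta$ of $\mathcal L^+$ and use the claim to split every current pair along $\theta$. At odd stages, do the same with the next sentence of $\mathcal L$. At each stage $s$, the sentences $a_u$ for $u\in2^s$ are logically exclusive and exhaustive, and so are the $b_u$. Declare $a\sim b$ if, for some $s$ and some $D\subseteq2^s$, the sentences $a$ and $b$ are logically equivalent to $\bigvee_{u\in D}a_u$ and $\bigvee_{u\in D}b_u$, respectively.

Every sentence acquires a partner at the stage when it is considered. Disjunctions of matched pairs are matched, which gives (1) and (2). By passing to a common stage, we see that $\sim$ respects the Boolean operations. So (3) follows by applying (1) to $a\wedge\neg a'\sim b\wedge\neg b'$.
\end{proof}

\section{Monotone instances of nonlinearity and illfoundedness}\label{Section.Monotone}

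I am now ready to convert the audited enumerations into operators.

\begin{theorem}\label{Theorem.Operators}
Let $X_0,X_1,\dots$ be uniformly primitive recursive infinite sets. There are uniformly computable monotone truth-preserving operators $f_i$, with $f_i(\varphi)\vdash\varphi$, and a computable truth-preserving operator $\varphi\mapsto\hat\varphi$, such that for all $i$ and $\varphi$, the theory $\PA$ proves
$$\Con(\ZFC+f_i(\varphi))\ \leftrightarrow\ \Con(\ZFC^{X_i}+\hat\varphi).$$
\end{theorem}

Statement (2) of the main theorem follows at once. Use the sets $X_i$ from the proof of statement (1). If $\varphi$ is true, then $\hat\varphi$ is consistent with $\ZFC$, and so the theories $\ZFC^{X_i}+\hat\varphi$ exhibit the desired pattern. Notice that we have no control over $\hat\varphi$ beyond its truth. It is the indestructibility of the audited examples that makes this argument possible.

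\begin{proof}
The plan is to build the operators in an auxiliary theory $S$, which has a separate compartment for each enumeration, and then to transfer them. Each compartment will be duplicated infinitely often, so that any given sentence leaves most of the copies unmentioned.

\smallskip\noindent\emph{The auxiliary theory.}
Let the new symbols of $\mathcal L^+$ be $p_{n,i}$ for $n,i\in\N$. The axioms of $S$ are:
\begin{itemize}
\item $Z_0$ and $\Con(\ZFC)$;
\item $\neg(p_{n,i}\wedge p_{m,j})$, whenever $(n,i)\neq(m,j)$;
\item $p_{n,i}\to\alpha$, whenever $\alpha$ is enumerated into $\ZFC^{X_i}$.
\end{itemize}
These are all true. For a sentence $a$ of $\mathcal L^+$, let $a^{n,i}$ be the result of replacing $p_{n,i}$ by $\top$ and the other new symbols by $\bot$. Thus $S$ proves $p_{n,i}\to(a\leftrightarrow a^{n,i})$, and $a^{n,i}$ is simply $a^*$ unless $p_{n,i}$ occurs in $a$. Making these substitutions throughout a proof, we see that if $S$ proves $a$, then $\ZFC^{X_i}+\Con(\ZFC)$ proves both $a^{n,i}$ and $a^*$. This argument is available in $\PA$. Since conversely $S+p_{n,i}$ proves each axiom of $\ZFC^{X_i}+\Con(\ZFC)$, it follows for each $n$ and $i$ and each sentence $\theta$ of $\mathcal L$ that $\PA$ proves
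\begin{equation}\label{Eq.Compartment}
\Con(S+p_{n,i}+\theta)\ \leftrightarrow\ \Con(\ZFC^{X_i}+\Con(\ZFC)+\theta).
\end{equation}

\smallskip\noindent\emph{The auxiliary operators.}
Let $R_n$ be the conjunction of $\Con(\ZFC)$ with the sentences $\theta\to\Diamond\theta$, for all sentences $\theta$ of $\mathcal L$ with code at most $n$. Each $R_n$ is true. Given $a$, define
$$a_n\ =\ R_n\wedge a^*\wedge\bigwedge\{\,a^{n,j}\mid p_{n,j}\text{ occurs in }a\,\}.$$
This sentence logically implies $a^{n,j}$ for every $j$. Let $k$ be least such that no $p_{n,j}$ with $n\geq k$ occurs in $a$, and let
$$\bar a\ =\ a_0\vee\dots\vee a_k.$$
For $n\geq k$ the sentence $a_n$ is just $R_n\wedge a^*$, which implies $a_k$. So \emph{every} $a_n$ logically implies $\bar a$. Also, if $a$ is true, then so are $a_k$ and $\bar a$. Finally, let $N=\max(k,\gcode{\bar a})$ and define
$$g_i(a)\ =\ (a\wedge\Diamond\bar a)\ \vee\ \bigvee_{n\leq N}(p_{n,i}\wedge a_n).$$
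The first disjunct will make $g_i$ preserve truth, while the others will determine its strength. I claim:
\begin{itemize}
\item[(a)] $S$ proves $g_i(a)\to a$, and if $a$ is true, then so is $g_i(a)$.
\item[(b)] For every $n$, even beyond $N$, the theory $S$ proves $p_{n,i}\wedge a_n\to g_i(a)$.
\item[(c)] If $S$ proves $a\to a'$, then $S$ proves $g_i(a)\to g_i(a')$.
\item[(d)] $\PA$ proves $\Con(S+g_i(a))\leftrightarrow\Con(\ZFC^{X_i}+\bar a)$.
\end{itemize}

For (a), observe that $p_{n,i}\wedge a_n$ implies $p_{n,i}\wedge a^{n,i}$, and hence implies $a$ in $S$. If $a$ is true, then $\bar a$ is true and therefore consistent, and so the first disjunct of $g_i(a)$ is true.

For (b), suppose $n>N$. In $S$, the sentence $p_{n,i}\wedge a_n$ implies $a$, $\bar a$ and $R_n$. Since $\bar a\to\Diamond\bar a$ is a conjunct of $R_n$, it implies the first disjunct of $g_i(a)$.

For (c), substitution shows that $\ZFC+\Con(\ZFC)$ proves $a^*\to a'^*$ and $a^{n,j}\to a'^{\,n,j}$ for all $n$ and $j$. Hence $a_n\vdash a'_n$ for every $n$, and consequently $\bar a\vdash\bar a'$. So $Z_0$ proves $\Diamond\bar a\to\Diamond\bar a'$, and the first disjunct of $g_i(a)$ implies that of $g_i(a')$ in $S$. As for the other disjuncts, $S+p_{n,i}$ proves every theorem of $\ZFC$. Thus $p_{n,i}\wedge a_n$ implies $p_{n,i}\wedge a'_n$ in $S$, which implies $g_i(a')$ by (b).

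For (d), reason in $\PA$. Each $a_n$ has $\Con(\ZFC)$ as a conjunct, and $\bigvee_{n\leq N}a_n$ is logically equivalent to $\bar a$. So by \eqref{Eq.Compartment}, the sentence $\bigvee_{n\leq N}(p_{n,i}\wedge a_n)$ is consistent with $S$ exactly when $\ZFC^{X_i}+\bar a$ is consistent. And if the remaining disjunct $a\wedge\Diamond\bar a$ is consistent with $S$, then $\Diamond\bar a$ holds by \eqref{Eq.Pi1}, and so again $\ZFC^{X_i}+\bar a$ is consistent.

\smallskip\noindent\emph{The transfer.}
Following H.~Friedman \cite{Fri98}, let $C$ be a fixed point asserting that below any code of a contradiction from $S$ there is a code of a $\ZFC$-proof of $\neg C$. Since $S$ is consistent, $C$ is true. Furthermore, $\PA$ proves $\Con(S)\leftrightarrow\Con(\ZFC+C)$, by the following reasoning. If $S$ is consistent, then so is $\ZFC$, by \eqref{Eq.Pi1}. A proof of $\neg C$ would then have no contradiction from $S$ at or below it, from which $\ZFC$ could prove $C$, and so there is no such proof. If $S$ is inconsistent, then either there is a proof of $\neg C$ below the first contradiction, or else $\neg C$ is a true $\Sigma^0_1$ sentence. Either way, $\ZFC$ proves $\neg C$.

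We may therefore apply theorem \ref{Theorem.Transfer} to $S$ and $T=\ZFC+C$. Given $\varphi$, search for a partner $a\sim\varphi$, and then for a partner $g_i(a)\sim b_i$. Define
$$f_i(\varphi)=C\wedge b_i\qquad\text{and}\qquad\hat\varphi=\bar a.$$
Since $\sim$ preserves provable implication, (a) shows that $f_i(\varphi)\vdash\varphi$, and (c) shows that $f_i$ is monotone. Since $\sim$ preserves truth, $f_i(\varphi)$ and $\hat\varphi$ are true whenever $\varphi$ is. Finally, $\PA$ proves that $\ZFC+f_i(\varphi)$, which is $T+b_i$, is consistent just in case $S+g_i(a)$ is, and by (d) this holds just in case $\ZFC^{X_i}+\hat\varphi$ is consistent.
\end{proof}

Could statement (2) hold for all consistent $\varphi$, as statement (1) does? No, by the argument with which Hamkins \cite{Ham25} rules out monotone Rosser sentences. If $f_0(\chi)$ and $f_1(\chi)$ are incomparable, then $\chi$ fails to imply one of them, say $f_0(\chi)$. So $\varphi=\chi\wedge\neg f_0(\chi)$ is consistent. But $f_0(\varphi)$ implies both $\varphi$ and $f_0(\chi)$, and is therefore refutable, which makes it comparable with everything.

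\section{Linearity and least elements for extensional formulas}\label{Section.Formulas}

The operators $f_i$ are computable, but I have not claimed that they are given by a formula, in the way that $\varphi\mapsto\varphi\wedge\Diamond\varphi$ is given by the formula $\Diamond x$. They cannot be. Indeed, for formulas there is a positive theorem of the kind that Hamkins requests from the defenders of linearity, and it needs only extensionality, rather than monotonicity.

Think of a formula $\rho(i,x)$ as a family of operators, and write $\rho_i(\varphi)$ for $\rho(i,\gcode\varphi)$. Statement (3) of the main theorem is the case of a single family in the following.

\begin{theorem}\label{Theorem.Least}
Let $\rho^1,\dots,\rho^k$ be extensional formulas, and let $\chi$ be true. Then there are a true sentence $\varphi\vdash\chi$ and numbers $n_1,\dots,n_k$ such that for every $j$ and every $i$,
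$$\ZFC+\varphi+\rho^j_{n_j}(\varphi)\ \leq\ \ZFC+\varphi+\rho^j_i(\varphi).$$
\end{theorem}

\begin{proof}
By strengthening $\chi$, we may assume that it asserts the extensionality of each $\rho^j$, namely, that for all $i\in\omega$ and all sentences $x$ and $y$,
$$\Box(x\leftrightarrow y)\ \to\ \bigl(\rho^j(i,x)\leftrightarrow\rho^j(i,y)\bigr).$$
Consider the formulas
$$E^j(x)=\exists i{\in}\omega\ \rho^j(i,x)\qquad\text{and}\qquad P^j_n(x)=\rho^j_n(x)\vee\Diamond\bigl(x\wedge\rho^j_n(x)\bigr),$$
and call a Boolean combination of them \emph{tame}. I shall need the following version of the de Jongh--Sambin--Bernardi uniqueness theorem for fixed points (see \cite{Smo85}).

\smallskip\noindent\emph{Claim. If $\Theta$ is tame and $\ZFC$ proves both $\varphi\leftrightarrow\chi\wedge\Theta(\varphi)$ and $\psi\leftrightarrow\chi\wedge\Theta(\psi)$, then $\chi\vdash\Theta'(\varphi)\leftrightarrow\Theta'(\psi)$ for every tame $\Theta'$.}
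\smallskip

To prove the claim, let $\delta$ be $\varphi\leftrightarrow\psi$. Since $\varphi$ and $\psi$ each imply $\chi$, we have
$$\delta\wedge\Box\delta\ \vdash\ \bigl(\varphi\wedge\rho^j_n(\varphi)\bigr)\leftrightarrow\bigl(\psi\wedge\rho^j_n(\psi)\bigr).$$
Because $\Box\delta$ implies $\Box(\delta\wedge\Box\delta)$, it follows that
$$\Box\delta\ \vdash\ \Diamond\bigl(\varphi\wedge\rho^j_n(\varphi)\bigr)\leftrightarrow\Diamond\bigl(\psi\wedge\rho^j_n(\psi)\bigr).$$
Combining this with the extensionality asserted by $\chi$, we get $\chi\wedge\Box\delta\vdash\Theta'(\varphi)\leftrightarrow\Theta'(\psi)$ for every tame $\Theta'$. The case $\Theta'=\Theta$ shows that $\Box\delta\vdash\delta$. By L\"ob's theorem $\delta$ is provable, and hence so is $\Box\delta$, which proves the claim.

I shall now define sets $\varnothing=J_0\subsetneq J_1\subsetneq\cdots$ of family indices, choosing $n_j$ at the moment that $j$ enters. Given $J_0,\dots,J_s$, let
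$$L_r(x)\ =\ \bigwedge_{j\in J_r}P^j_{n_j}(x)\ \wedge\ \bigwedge_{j\notin J_r}\neg E^j(x)\qquad(r\leq s),$$
and let $\varphi_s$ be a fixed point
$$\varphi_s\ \leftrightarrow\ \chi\wedge\bigl(L_0(\varphi_s)\vee\dots\vee L_s(\varphi_s)\bigr).$$
The construction will maintain the following condition, which is vacuous for $s=0$:
\begin{equation}\label{Eq.Invariant}
\ZFC+\varphi_s+\rho^j_{n_j}(\varphi_s)\text{ is consistent for every }j\in J_s.
\end{equation}

If $\varphi_s$ is true, we stop. Otherwise $L_s(\varphi_s)$ is false. By \eqref{Eq.Invariant}, its conjuncts $P^j_{n_j}(\varphi_s)$ are true, and so $E^j(\varphi_s)$ must be true for some $j\notin J_s$. Add all such $j$ to form $J_{s+1}$, and for each of them choose $n_j$ so that $\rho^j_{n_j}(\varphi_s)$ is true. Thus $L_{s+1}(\varphi_s)$ is true.

Suppose that $\chi\wedge L_{s+1}(\varphi_{s+1})$ were refutable. Then $\varphi_{s+1}$ would satisfy the same fixed-point equation as $\varphi_s$. By the claim, $\chi\wedge L_{s+1}(\varphi_{s+1})$ would be true, which is impossible for a refutable sentence. So it is consistent, and therefore so is its consequence $\varphi_{s+1}\wedge P^j_{n_j}(\varphi_{s+1})$, for each $j\in J_{s+1}$. If $\ZFC$ refuted $\varphi_{s+1}\wedge\rho^j_{n_j}(\varphi_{s+1})$, it would also refute the consistency of that sentence, and so would refute $\varphi_{s+1}\wedge P^j_{n_j}(\varphi_{s+1})$. Hence \eqref{Eq.Invariant} holds at $s+1$.

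The sets $J_s$ cannot grow forever, and so we reach a true sentence $\varphi=\varphi_s$. If $j\notin J_s$, then $\varphi\vdash\neg E^j(\varphi)$, so that all the theories of the $j$th family are provably inconsistent, and any $n_j$ will do. If $j\in J_s$, then each $L_r(\varphi)$ implies $E^j(\varphi)\to P^j_{n_j}(\varphi)$. Writing $\xi_i$ for $\varphi\wedge\rho^j_i(\varphi)$, we therefore have
$$\xi_i\ \vdash\ \xi_{n_j}\vee\Diamond\xi_{n_j}.$$
So $\Diamond\xi_i$ provably implies $\Diamond\xi_{n_j}\vee\Diamond\Diamond\xi_{n_j}$, and hence $\Diamond\xi_{n_j}$, as desired.
\end{proof}

\begin{corollary}\label{Corollary.Linearity}
Any finitely many operators $\varphi\mapsto\varphi\wedge\rho(\gcode\varphi)$ given by extensional formulas are linearly preordered by consistency strength at arbitrarily strong true sentences. No sequence of operators given by a single extensional formula $\rho(i,x)$ is strictly descending at all sufficiently strong true sentences.
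\end{corollary}

\begin{proof}
For the first statement, regard each pair of the operators as a family. For the second, a descending sequence has no least member.
\end{proof}

This applies in particular to computable monotone operators with values of bounded quantifier complexity, the class considered by Walsh \cite{Wal20,Wal22}, since a partial truth predicate turns such an operator into an extensional formula. Theorem \ref{Theorem.Operators} shows that the complexity bound cannot be dropped from the corollary. The use of fixed points is akin to the proof by Kurahashi and Visser \cite{KV25} that there is no extensional Rosser formula. Their fixed points are refutable, however, and the work here lies in arriving at a true one.

The restriction to finitely many operators in the first statement is also necessary. Let $A$ and $B$ be computably inseparable, provably disjoint c.e.\ sets, and consider the extensional operators
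$$\sigma_n(\varphi)=(n\in A\to\Diamond\varphi)\qquad\text{and}\qquad\tau_n(\varphi)=(n\in B\to\Diamond\varphi).$$
Fix a true $\varphi$. By the second incompleteness theorem, $\ZFC+\varphi+\sigma_n(\varphi)$ is strictly stronger than $\ZFC+\varphi+\tau_n(\varphi)$ when $n\in A$, and strictly weaker when $n\in B$. If these two theories were comparable for every $n$, then by searching for the proof we could computably separate $A$ from $B$.

\section{What remains for the defenders of linearity?}

Nothing above depends much on $\ZFC$. The same proofs work for $\PA$, taking $Z_0=I\Sigma_1$, and for any primitive recursively axiomatized extension of $\ZFC$ in the same language that has an $\omega$-standard model. So one cannot escape by adopting a stronger base theory once and for all. It is important, however, that the base theory be fixed, as it is in the usual definition of consistency strength. If it may grow along with $\varphi$, then comparability returns, by another variation on the argument of \cite{MW19}.

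\begin{theorem}
If $f$ and $g$ are computable monotone operators and $\chi$ is true, then there is a true $\varphi\vdash\chi$ such that $\ZFC+\varphi$ proves one of the implications between $\Diamond f(\varphi)$ and $\Diamond g(\varphi)$.
\end{theorem}

\begin{proof}
We may assume that $\chi$ asserts the true statement that $\Box(x\to y)$ and $\Diamond g(x)$ together imply $\Diamond g(y)$, for all sentences $x$ and $y$. Let $\zeta=\chi\wedge\neg\Diamond f(\chi)$.

If $\Diamond g(\zeta)$ is true, then so is $\varphi=\chi\wedge(\Diamond f(\chi)\to\Diamond g(\zeta))$. Since $\zeta\vdash\varphi\vdash\chi$, monotonicity gives $\varphi\vdash\Diamond f(\varphi)\to\Diamond g(\varphi)$.

Otherwise $\Diamond g(\zeta)$ is refutable. Reason in $\ZFC+\chi$, and suppose $\neg\Diamond f(\chi)$. This is a $\Sigma^0_1$ sentence, and so $\Box(\chi\to\zeta)$. Since $\Diamond g(\zeta)$ fails, so does $\Diamond g(\chi)$. Thus $\varphi=\chi$ is as desired.
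\end{proof}

I do not claim to have found incomparable theories arising in set-theoretic practice. The audited enumerations are simply described, but they are enumerations of one theory, as theorem \ref{Theorem.Same-theory} says they must be. The monotone operators yield ordinary sentences, but they are built with fixed points. What the results do settle is how much linearity can be had from the proposed formal substitutes for naturality. Computability, monotonicity and preservation of truth, even taken together, are compatible with every computably enumerable pattern at every true sentence. Definability by an extensional formula, on the other hand, guarantees comparability and least elements at arbitrarily strong true sentences.

Let me close with the corresponding problem for interpretability. Theorem \ref{Theorem.Same-theory} shows that no fixed pair of theories is indestructibly incomparable in that hierarchy. The proof of theorem \ref{Theorem.Least} rules out extensional formulas as well, since a theory proving $\xi\vee\Diamond\xi$ interprets $\ZFC+\xi$. I do not know the answer in the remaining case.

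\begin{question}
Are there computable monotone truth-preserving operators $f$ and $g$, with $f(\varphi)\vdash\varphi$ and $g(\varphi)\vdash\varphi$, such that for every true $\varphi$, neither of $\ZFC+f(\varphi)$ and $\ZFC+g(\varphi)$ interprets the other?
\end{question}

\begin{thebibliography}{FRW13}

\bibitem[Fef60]{Fef60} S. Feferman, \emph{Arithmetization of metamathematics in a general setting}, Fund. Math. 49 (1960), 35--92.

\bibitem[Fri98]{Fri98} H. Friedman, \emph{Proof theoretic degrees}, FOM mailing list, 2 August 1998.

\bibitem[FRW13]{FRW13} S.-D. Friedman, M. Rathjen and A. Weiermann, \emph{Slow consistency}, Ann. Pure Appl. Logic 164 (2013), 382--393.

\bibitem[Ham25]{Ham25} J. D. Hamkins, \emph{Nonlinearity and illfoundedness in the hierarchy of large cardinal consistency strength}, Monatsh. Math. 208 (2025), 687--728. arXiv:2208.07445.

\bibitem[HS26]{HS26} J. D. Hamkins and A. Stonestrom, \emph{The pattern of consistency strength for membership in a computably enumerable set}, arXiv:2610.24919, 2026.

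\bibitem[HW14]{HW14} K. Hauser and W. H. Woodin, \emph{Strong axioms of infinity and the debate about realism}, J. Philos. 111 (2014), 397--419.

\bibitem[KP89]{KP89} J. Kraj\'\i\v cek and P. Pudl\'ak, \emph{On the structure of initial segments of models of arithmetic}, Arch. Math. Logic 28 (1989), 91--98.

\bibitem[KV25]{KV25} T. Kurahashi and A. Visser, \emph{Extensional independence}, arXiv:2506.13524, 2025.

\bibitem[MW19]{MW19} A. Montalb\'an and J. Walsh, \emph{On the inevitability of the consistency operator}, J. Symb. Log. 84 (2019), 205--225.

\bibitem[Pak17]{Pak17} F. Pakhomov, \emph{Solovay's completeness without fixed points}, arXiv:1703.10262, 2017.

\bibitem[PL26]{PL26} F. Pakhomov and V. Lazar, \emph{A reflection calculus for bar induction and the linearity of consistency strength ordering}, arXiv:2610.20115, 2026.

\bibitem[PK67]{PK67} M. B. Pour-El and S. Kripke, \emph{Deduction-preserving ``recursive isomorphisms'' between theories}, Fund. Math. 61 (1967), 141--163.

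\bibitem[Rat17]{Rat17} M. Rathjen, \emph{Long sequences of descending theories and other miscellanea on slow consistency}, IfCoLog J. Log. Appl. 4 (2017), 1411--1426.

\bibitem[SV14]{SV14} V. Yu. Shavrukov and A. Visser, \emph{Uniform density in Lindenbaum algebras}, Notre Dame J. Form. Log. 55 (2014), 569--582.

\bibitem[Smo85]{Smo85} C. Smory\'nski, \emph{Self-Reference and Modal Logic}, Springer, 1985.

\bibitem[Sol89]{Sol89} R. M. Solovay, \emph{Injecting inconsistencies into models of PA}, Ann. Pure Appl. Logic 44 (1989), 101--132.

\bibitem[Ste14]{Ste14} J. R. Steel, \emph{G\"odel's program}, in Interpreting G\"odel (J. Kennedy, ed.), Cambridge University Press, 2014, 153--179.

\bibitem[Wal20]{Wal20} J. Walsh, \emph{A note on the consistency operator}, Proc. Amer. Math. Soc. 148 (2020), 2645--2654.

\bibitem[Wal22]{Wal22} J. Walsh, \emph{Evitable iterates of the consistency operator}, arXiv:2202.01174, 2022.

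\end{thebibliography}

\end{document}
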